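# Finite-size theory of the microcanonical order parameter and its critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a local asymptotic expansion for the density of states $\Omega_N(E,M)$ of the periodic Ising model and use it to locate the maxima in $M$. In every dimension $d\ge2$ and at every energy below the critical one, their position is determined up to rounding to an admissible integer. On the square lattice the result is uniform up to the finite-size critical window. There the microcanonical magnetization exceeds its infinite-volume value by a relative amount of exact order $(\xi/L)^2$. This proves that the exponent read off from finite-size densities of states converges to $1/8$. The usual estimator has a logarithmic bias, and we give one with error $O(L^{-2/3})$.

## I. Introduction

A finite Ising system already displays symmetry breaking when it is described by its density of states. At low energy, $\Omega_N(E,M)$ peaks at two magnetizations $\pm M_{sp}(E)$, which merge at a size-dependent energy with a mean-field exponent [1]. Hüller and Pleimling [2] proposed measuring the energy from the critical point of the infinite lattice instead. Their simulations gave effective exponents close to the nonclassical values in two and three dimensions. Finite-size scaling hypotheses and further numerical studies can be found in Refs. [3–6]. To our knowledge, the procedure has not been proved to work, and the finite-size error of $M_{sp}$ has not been determined.

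The existing rigorous theory does not settle these questions. The limiting entropy per site is flat across the coexistence interval [7], so the position of the maximum is decided by subextensive terms. Local limit theorems for Gibbs fields [8] and the known $1/N$ corrections to microcanonical averages [9] are not uniform near a critical point, and they do not compare neighbouring values of $\Omega_N$. The sharp planar results below the critical temperature [10] and at it [11] concern the law of $M$ alone.

Here we prove three statements about the torus with $N=L^d$ spins.

1. For every $d\ge2$ and every energy per site below the critical one, $M_{sp}$ lies within $1+O(N^{-1/2})$ of an explicit number built from infinite-volume cumulants. The admissible magnetizations are 2 apart, so this identifies the maximum up to ties.
2. For $d=2$, near the critical point and for $L/\xi$ large, $M_{sp}/(Nm)-1$ lies between two positive multiples of $(\xi/L)^2$. Here $m$ is the spontaneous magnetization and $\xi$ the correlation length at the given energy.
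3. For $d=2$, the estimator of Ref. [2] converges to $1/8$ with a logarithmic bias. Using the microcanonical temperature in place of the energy gives an error $O(L^{-2/3})$.

Several tools are borrowed. Characteristic functions are bounded by conditioning, as in Ref. [8], on boxes whose size depends on the frequency, as in Ref. [11]. Low frequencies are treated by the method of cumulants [12]. The relation between skewness and the displacement of a mode is classical [13].

Section II derives the expansion of the density of states. Section III applies it to the order parameter and its exponent, and Section IV summarizes the results and their limits.

## II. Analytical method

On $(\mathbb Z/L\mathbb Z)^d$ let $E=-\sum_{\langle xy\rangle}\sigma_x\sigma_y$ and $M=\sum_x\sigma_x$. The admissible values are $E\in-dN+4\mathbb Z$ and $M\in N+2\mathbb Z$. At inverse temperature $K$, the canonical probability of $(E,M)$ is $\Omega_N(E,M)e^{-KE}/Z_N$. At fixed $E$ it has the same maximizers as $\Omega_N$, so we may choose $K$ freely.

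Let $\varepsilon=\varepsilon(K)$ and $m=m(K)$ be the energy and magnetization per site in the infinite-volume plus state $\langle\cdot\rangle^+$. The function $\varepsilon(K)$ is continuous and strictly decreasing on $(K_c,\infty)$, with range $(-d,\varepsilon_c)$. We write $\kappa_{EE},\kappa_{EM},\kappa_{EEM},\dots$ for the cumulants per site in this state. In particular,
$$\chi=\kappa_{MM}=\sum_x\langle\sigma_0;\sigma_x\rangle^+,\qquad \chi_3=\kappa_{MMM}=\sum_{x,y}\langle\sigma_0;\sigma_x;\sigma_y\rangle^+ .$$

We treat two regimes together. Each has a block length $\ell$, an energy scale $a$ and a magnetization scale $b$.

* **Regime A.** Here $d\ge2$ and $K>K_c$ are fixed, and $\ell=a=b=1$. Constants may depend on $d$ and $K$.
* **Regime B.** Here $d=2$ and $\xi=1/(K-K_c)$ exceeds a large constant. We set $\ell=\lfloor c_0\xi\rfloor$ with $c_0$ small, $a=\ell\sqrt{\ln\ell}$ and $b=\ell^{15/8}$. Constants are absolute.

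The large parameter is $n=(L/\ell)^d$, and we always assume $n\ge n_0$. In both regimes $Nm\asymp nb$, where $\asymp$ means equality up to constant factors. Distances are in the maximum norm, $\Lambda_r(x)$ is the box of radius $r$ about $x$, and radii are rounded down.

**Known results.** We use the Griffiths, FKG and GHS inequalities and the random-cluster representation [14]. Let $\phi$ be the infinite-volume random-cluster measure, and let $\phi^1_r,\phi^0_r$ be the wired and free measures in $\Lambda_r$. In $d=2$, the exact solution [15] gives
$$-\varepsilon'(K)=\frac8\pi\ln\frac1{|K-K_c|}+\text{const}+o(1),\qquad m^8=1-\sinh^{-4}2K,\qquad \langle\sigma_0\sigma_x\rangle_{K_c}\asymp|x|^{-1/4},\tag{1}$$
and a correlation length of order $|K-K_c|^{-1}$. There is also $c_1>0$ such that the following hold for $r\le c_1/|K-K_c|$, with $K$ on either side of $K_c$.

* **(P1)** Rectangles of size $r$ and fixed shape are crossed with probability bounded away from 0 and 1, uniformly in boundary conditions at distance of order $r$ [16, 17].
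* **(P2)** $\langle\sigma_0\rangle^+_{\Lambda_r}\le Cr^{-1/8}$. This is the critical bound [18] combined with Theorems 1.3 and 1.4 of Ref. [17].
* **(P3)** If an event $A$ depends on $\Lambda_\rho$ with $\rho\le r/2$, then $|\phi^i_r(A)-\phi(A)|\le C(\rho/r)\phi(A)$ for $i=0,1$. This is Theorem 1.6(ii), (iii), (v) of Ref. [17], with the critical mixing rate $1/r$ given by Ref. [19].

We take $c_0\le c_1/100$. Call $\Lambda_R$ *good* if all its open paths of diameter at least $R/10$ belong to one cluster of the box, and that cluster touches every face. In both regimes the following hold for $R\ge\ell$.

* **(G1)** Under any boundary condition on $\Lambda_{2R}$, the box $\Lambda_R$ is good with probability at least $1-Ce^{-cR/\ell}$.
* **(G2)** Any two boundary conditions on $\Lambda_{\rho+R}$ induce laws on $\Lambda_\rho$ within total variation distance $C(1+\rho/\ell)^de^{-cR/\ell}$.

For $d\ge3$, (G1) is Theorem 3.1 of Pisztora [20] combined with Bodineau's theorem [21]. Corollary 1.4 of Ref. [22] shows that the wired and free probabilities of an edge differ by at most $Ce^{-cR}$. Summing over edges in a monotone coupling gives (G2).

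For $d=2$ we recall the standard argument. Let $q_x$ be the $\phi$-probability of a dual path from $\Lambda_\ell$ to $\Lambda_\ell(x)$, with $|x|\ge5\ell$. Join $k$ translates of this event by dual circuits around the boxes. FKG, (P1) and the exact correlation length of the dual model give $(cq_x)^k\le C\ell^4e^{-ck|x|/\ell}$. Letting $k\to\infty$ yields $q_x\le Ce^{-c|x|/\ell}$.

Hence $\Lambda_{3R/2}$ contains a dual path of diameter $R/10$ with probability at most $Ce^{-cR/\ell}$. This remains true under any boundary condition on $\Lambda_{2R}$. Indeed, given this decreasing event, an open circuit surrounds $\Lambda_{3R/2}$ with probability at least $c$, and inside the outermost such circuit the measure dominates $\phi$. Absence of long dual paths implies goodness, which gives (G1). It also produces an open circuit around $\Lambda_\rho$, inside which monotonically coupled measures agree. This gives (G2).

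We now estimate the fluctuations in one box. For a bond $e=xy$ write $\sigma_e=\sigma_x\sigma_y$, and put $u(K)=\langle\sigma_e\rangle^+$. For a set of sites $D$, let $M_D$ be its magnetization and $E_D$ the energy of the bonds touching it.

**Lemma 1.** *In regime B let $r_0\le r\le\ell$. Let $\mu$ be the torus measure, or the measure with plus boundary condition in a finite set $D\supset\Lambda_{4r}$. Take a set $F$ of bonds and a set $B$ of sites in $\Lambda_{2r}$, and put $X=\sum_{e\in F}(\sigma_e-u(K))/(r\sqrt{\ln r})$. Then*
$$\mu(e^{2|X|})\le C,\qquad \mu\big(e^{|M_B|/r^{15/8}}\big)\le C .\tag{2}$$
*In the plus case, moreover, $\operatorname{Var}_\mu E_D\ge cr^2\ln r$.*

*Proof.* Put $\lambda=1/(r\sqrt{\ln r})$, and let $\mu_v$ have coupling $K+v$ on $F$. Then
$$\ln\mu(e^{\theta X})=\int_0^{\theta\lambda}\sum_{e\in F}\big(\mu_v(\sigma_e)-u(K)\big)\,dv .\tag{3}$$
By Griffiths' inequality, $\mu_v(\sigma_e)$ lies between its values in a box of radius $r$ about $e$ with free boundary at coupling $K-|v|$, and with plus boundary at coupling $K+|v|$. For $|v|\le2\lambda$, (P3) puts these within $C/r$ of $u(K\mp|v|)$. By (1), each summand in (3) is therefore $O(1/r+\lambda\ln r)$. Thus (3) is $O(1)$ for $\theta=\pm2$.

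Conditioning outside disjoint boxes and using (P2) gives $\mu(\sigma_x)\le Cr^{-1/8}$ and $\mu(\sigma_x\sigma_y)\le C(1+|x-y|)^{-1/4}$ in $\Lambda_{2r}$. For $\theta\ge0$, the Griffiths and GHS inequalities give
$$\ln\mu(e^{\pm\theta M_B})\le\theta\mu(M_B)+\tfrac12\theta^2\mu(M_B^2).$$
This completes the proof of (2).

For the last claim, let $F$ consist of all bonds of $\Lambda_{2r}$, and take $0\le v\le\lambda$. Every summand in (3) is nonnegative. For $e$ in $\Lambda_{r/2}$ it is at least $u(K+v)-u(K)-C/r\ge cv\ln r-C/r$. So $\ln\mu(e^X)\ge c$ once $r_0$ is large.

Since $e^X-1\le|X|e^{|X|}$, the Cauchy–Schwarz inequality and (2) give $\mu(X^2)\ge c$. Also $|\mu(X)|\le C/\sqrt{\ln r}$, so $\operatorname{Var}X\ge c$. All covariances of bond variables are nonnegative, so adding the remaining bonds of $E_D$ can only increase the variance. ∎

Next we bound the characteristic function $\varphi(s,t)=\langle e^{i(sE+tM)}\rangle$ of the torus measure.

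**Lemma 2.** *For $|s|\le\pi/4$ and $|t|\le\pi/2$, put $\tau=\max(a|s|,b|t|)$. In both regimes,*
$$|\varphi(s,t)|\le\exp\big[-cn\min(\tau^2,\tau^{1/4})\big].$$

*Proof.* Take order $N$ mutually non-adjacent translates of $\Lambda_2$ and condition on the spins outside them. The boxes become independent. In each box three configurations have probability at least $c$: all spins plus, only the centre reversed, and only the centre and one neighbour reversed.

The last two differ from the first by $(4d,-2)$ and $(8d-4,-4)$ in $(E,M)$. These vectors generate $4\mathbb Z\times2\mathbb Z$. Each box thus contributes a factor of modulus at most $1-c(s^2+t^2)$, and
$$|\varphi(s,t)|\le e^{-cN(s^2+t^2)} .\tag{4}$$
This settles regime A.

In regime B write $\bar s=a|s|$, $\bar t=b|t|$ and $W=sE_D+tM_D$. We first claim the following. If $r_0\le r\le\ell$ and $|\mu(e^{iW})|\le1-\delta$ for the plus measure in every $D$ with $\Lambda_{4r}\subset D\subset\Lambda_{8r}$, then
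$$|\varphi(s,t)|\le e^{-c\delta L^2/r^2}.\tag{5}$$
To see this, condition on the spins outside order $L^2/r^2$ non-adjacent translates of $\Lambda_{8r}$. In one such box, let $U$ consist of the exterior and the minus sites joined to it by minus paths. Let $D$ be the set of sites neither in $U$ nor adjacent to it. Given $D$ and the spins outside it, the spins in $D$ have plus boundary condition.

The event $D\supset\Lambda_{4r}$ is increasing, so it is least likely under the minus boundary condition. Even there it has probability at least $c$. By (P1), one finds an open circuit around $\Lambda_{5r}$ separated from the boundary by a dual circuit, and its cluster is plus with probability $1/2$. Each box therefore contributes a factor of modulus at most $1-c\delta$, which proves (5).

*Decay from the energy.* Suppose $\bar s\le\ln\ell$ and $\bar t\le\ell^{1/2}\bar s$, and take $r=\ell^{1/4}$. Then $|s|r^2$ is small and $|t|r\le|s|$. Hence $|W|\le1$, and $1-|\mu(e^{iW})|\ge c\operatorname{Var}W$. By Lemma 1, the standard deviation of $W$ is at least
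$$c|s|r\sqrt{\ln r}-C|t|r^2\ge c'|s|r\sqrt{\ln r}.$$
Now (5) gives
$$|\varphi|\le e^{-cn\bar s^2}.\tag{6}$$

*Decay from the magnetization.* Suppose $\bar t\le\ell$ and $\bar s\le\eta\min(\bar t,\bar t^{8/15})$, and take $r=\gamma\ell\min(1,\bar t^{-8/15})$. The small constants $\gamma$ and $\eta$ are chosen below. Resample the spins of $B=\Lambda_r$ given the others, and mark the new values by primes. Jensen's inequality gives
$$|\mu(e^{iW})|^2\le1-2\big\|\sin\tfrac12(W-W')\big\|_2^2 .$$

Let $B_0=\Lambda_{\gamma_0r}$, with $\gamma_0$ a small absolute constant. By FKG, the conditional variance of $M_B$ is at least that of $M_{B_0}$. Griffiths' inequality, (1) and (P2) then give
$$\tfrac12\|M_B-M_B'\|_2^2\ge\mu(M_{B_0}^2)-C|B_0|^2r^{-1/4}\ge|B_0|^2\big[c(\gamma_0r)^{-1/4}-Cr^{-1/4}\big]\ge c'r^{15/4}.$$
By Lemma 1, $\|M_B-M_B'\|_4\le Cr^{15/8}$ and $\|E_B-E_B'\|_2\le Cr\sqrt{\ln r}$.

Put $\vartheta=|t|r^{15/8}\asymp\gamma^{15/8}\min(\bar t,1)$. Use $\sin^2x\ge x^2-x^4/3$ and $|\sin(x+y)|\ge|\sin x|-|y|$. For small $\gamma$ we obtain
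$$\big\|\sin\tfrac12(W-W')\big\|_2\ge c\vartheta-C|s|r\sqrt{\ln r}\ge c\vartheta-C\gamma\eta\min(\bar t,1).$$
For small $\eta$ the right side is at least $c\vartheta/2$. Hence (5) gives
$$|\varphi|\le\exp\big[-cn\min(\bar t^2,\bar t^{16/15})\big].\tag{7}$$

It remains to combine the bounds. If $\bar s\le\eta\min(\bar t,\bar t^{8/15})$, then $\tau=\bar t$. Use (7) when $\bar t\le\ell$. When $\bar t>\ell$ use (4), noting that $Nt^2=n\bar t^2\ell^{-7/4}\ge n\bar t^{1/4}$.

Otherwise $\tau\le C\max(\bar s,\bar s^2)$. Use (6) when $\bar s\le\ln\ell$. When $\bar s>\ln\ell$ use (4), noting that $Ns^2\ge n\bar s$. ∎

At low frequencies the two phases must be separated. In the random-cluster configuration on the torus, select a cluster of maximal diameter, breaking ties by a fixed rule. Give it spin $+1$ and give the other clusters independent fair signs. Call the result $\tilde\sigma$, with magnetization $\tilde M$. The Ising configuration is $\tilde\sigma$ times an independent fair sign, and the two have the same energy.

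**Lemma 3.** *There is a constant $A$ such that every joint cumulant of $E/a$ and $\tilde M/b$ of order $k\ge2$ has modulus at most $nk^{Ak}$. The cumulants of orders 1, 2 and 3 equal $N$ times their values per site in the plus state, up to $O(e^{-cL/\ell})$.*

*Proof.* Let $\ell\le R\le L/20$. Consider the boxes $\Lambda_{2^jR}(x)$, $j\ge1$, up to the last radius $R'\le L/10$. Add boundedly many boxes of radius $R'$ centred on a net of mesh at most $R'/2$ through $x$. By (G1), all are good except with probability $Ce^{-cR/\ell}$.

When they are all good, their crossing clusters form one cluster. It is the only cluster of diameter at least $R'$, so it is the selected one. It also contains every cluster of diameter at least $R$ that meets $\Lambda_R(x)$. On this event, $\tilde\sigma$ agrees in $\Lambda_R(x)$ with the rule "plus on clusters of diameter at least $R$, independent signs elsewhere". That rule depends only on $\Lambda_{2R}(x)$, if each small cluster takes an independent random label attached to its first site.

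Cut the torus into at most $n$ rectangular blocks with sides between $\ell$ and $2\ell$, assigning each bond to its first endpoint. Let $V_B$ denote either $\tilde M_B/b$, or the energy of the block minus $|B|\varepsilon$, divided by $a$. Since $|\tilde M_B|=|M_B|$, Lemma 1 gives $\|V_B\|_k\le Ck$. In regime A this bound is trivial.

Take blocks $B_1,\dots,B_k$. Let $j\ell$ be the largest distance of their centres from that of $B_1$, capped at $L/10$. An annulus about $B_1$ of width $j\ell/k$ contains no centre and splits the blocks into two nonempty groups.

Apply the local rule with $R=j\ell/(10k)$ at each block, and apply (G2) across the annulus. The joint law of the two groups is then within total variation distance $C(k+j^d)e^{-cj/k}$ of the product of its marginals. This bound is trivial when $j/k$ is bounded.

The joint cumulant vanishes under the product law. It is a sum of at most $k^k$ products of moments, with coefficients at most $k!$. Comparing the moments under the two laws by Cauchy–Schwarz gives
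$$|\kappa(V_{B_1},\dots,V_{B_k})|\le(Ck)^{4k}(1+j)^de^{-cj/k}.$$
Given $B_1$, at most $(C(1+j))^{dk}$ families have parameter at most $j$. Summing over $j$ and $B_1$ proves the first claim.

For $k\le3$, families with $j\ge L/(100\ell)$ contribute $O(e^{-cL/\ell})$. For the others, the local rule and (G2) show that the law is within $Ce^{-cL/\ell}$ of that in the plus state. The plus state is the local limit of $\tilde\sigma$, so it obeys the same moment and cumulant bounds. Lifting the blocks periodically to $\mathbb Z^d$ and summing proves the second claim. ∎

We can now state the expansion. Set
$$g=\kappa_{EM}/\kappa_{EE},\qquad Y=M-gE,\qquad v_E=N\kappa_{EE},\qquad v_Y=N\kappa_{YY},$$
with the cumulants of $Y$ defined by multilinearity. Thus $\kappa_{EY}=0$. Let $\lambda_{ij}$ be $N$ times the cumulant with $i$ indices $E$ and $j$ indices $Y$, divided by $v_E^{i/2}v_Y^{j/2}$. With the Hermite polynomials $H_0=1$, $H_1=z$, $H_2=z^2-1$ and $H_3=z^3-3z$, define
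$$f(\zeta,z)=\frac{e^{-(\zeta^2+z^2)/2}}{2\pi}\Big[1+\sum_{i+j=3}\frac{\lambda_{ij}}{i!\,j!}H_i(\zeta)H_j(z)\Big],$$
$$\zeta=\frac{E-N\varepsilon}{\sqrt{v_E}},\qquad z_\pm=\frac{\pm M-Nm-g(E-N\varepsilon)}{\sqrt{v_Y}} .$$

**Proposition 4.** *In both regimes, $v_E\asymp na^2$, $v_Y\asymp nb^2$, $|g|\le Cb/a$, and $\lambda_{ij}=O(n^{-1/2})$ for $i+j=3$. For all admissible $(E,M)$,*
$$\frac{\Omega_N(E,M)e^{-KE}}{Z_N}=\frac4{\sqrt{v_Ev_Y}}\big[f(\zeta,z_+)+f(\zeta,z_-)+\mathcal R(E,M)\big],\tag{8}$$
*where $|\mathcal R|\le C/n$. The change of $\mathcal R$ is at most $C/(bn^{3/2})$ under $M\to M+2$, and at most $C/(an^{3/2})$ under $E\to E+4$.*

*Proof.* Put $\theta=\sqrt n\,(as,bt)$ and $h=\ln n$, and first let $|\theta|\le h$. Let $V$ be $sE+t\tilde M$ minus its mean. By Lemma 3,
$$|\kappa_k(V)|\le k^{Ak}(2|\theta|)^kn^{1-k/2}.$$
Let $p(v)=\sum_{k=2}^J\kappa_k(V)v^k/k!$, where $J$ is an even integer near $C_2h^2$. For $|v|\le2$ and large $n$, the bounds on successive terms decrease by a factor of at least two. So $|p(v)|\le C_1h^2$, with $C_1$ independent of $C_2$.

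Up to order $J$, the Taylor coefficients of $e^{p}$ are $\langle V^k\rangle/k!$. By Cauchy's estimate, the coefficient of any order $k$ is at most $2^{-k}e^{C_1h^2}$. The Taylor remainder of $\langle e^{iV}\rangle$ after order $J-1$ is at most $\langle V^J\rangle/J!$. For large $C_2$ it follows that
$$|\langle e^{iV}\rangle-e^{p(i)}|\le3\cdot2^{-J}e^{C_1h^2}\le e^{-h^2}.$$

Let $Q$ and $T$ be $N$ times the second and third cumulants per site of $sE+tM$ in the plus state. Let $\tilde\varphi$ be the characteristic function of $(E-N\varepsilon,\tilde M-Nm)$. Lemma 3 gives $Q\le C|\theta|^2$, $T=O(|\theta|^3n^{-1/2})$ and
$$\big|\tilde\varphi(s,t)-e^{-Q/2}(1-iT/6)\big|\le\frac Cn(1+|\theta|^6)e^{-Q/2}+Ce^{-h^2}.\tag{9}$$
Averaging over the global sign gives
$$\varphi(s,t)e^{-isN\varepsilon}=\tfrac12\big[e^{itNm}\tilde\varphi(s,t)+e^{-itNm}\tilde\varphi(s,-t)\big].\tag{10}$$

When $tNm\in2\pi\mathbb Z$, the Gaussian parts of both terms in (10) are positive. These values of $t$ are spaced by $O(n^{-1/2})$ in the variable $\theta_2$. Lemma 2 therefore implies
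$$\tfrac12e^{-Q/2}\le e^{-c|\theta|^2}+O(n^{-1/2})$$
for all bounded $\theta$. Applying this on a circle of large fixed radius shows that $Q\ge c'|\theta|^2$. The assertions about $v_E$, $v_Y$, $g$ and $\lambda_{ij}$ follow.

The left side of (8) equals
$$\frac{2}{\pi^2}\int_{-\pi/4}^{\pi/4}\int_{-\pi/2}^{\pi/2}\varphi(s,t)e^{-i(sE+tM)}\,dt\,ds .$$
Insert (10) and the approximation in (9). The approximation, integrated over the whole plane, gives the two terms $f$.

The error, multiplied by $1+|\theta|$, has integral $O(1/n)$ with respect to $d\theta$. For $|\theta|\le h$ this follows from (9). For $|\theta|>h$ it follows from Lemma 2 and $Q\ge c'|\theta|^2$. Since $ds\,dt=d\theta/(nab)$, we obtain $|\mathcal R|\le C/n$.

Taking an increment in $M$ multiplies the integrand by a factor of modulus at most $2|t|\le2|\theta|/(b\sqrt n)$. For an increment in $E$ the factor is at most $4|\theta|/(a\sqrt n)$. This gives the other two bounds. ∎

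## III. The microcanonical order parameter

Let $M_{sp}(E)\ge0$ be any maximizer of $\Omega_N(E,\cdot)$. Define the microcanonical inverse temperature at the maximum by
$$K_N(E)=\frac14\ln\frac{\Omega_N(E+4,M_{sp}(E))}{\Omega_N(E,M_{sp}(E))} .$$

**Theorem 1.** *In either regime, let $n\ge n_0$, and let $E$ be admissible with $|E-N\varepsilon|\le4$. Put*
$$M^*=Nm+g(E-N\varepsilon)+\Delta,\qquad \Delta=-\frac12\Big(\frac{\kappa_{YYY}}{\kappa_{YY}}+\frac{\kappa_{EEY}}{\kappa_{EE}}\Big).$$
*Then*
$$|M_{sp}(E)-M^*|\le1+\frac{Cb}{\sqrt n},\qquad |K_N(E)-K|\le\frac C{an}.\tag{11}$$

*Proof.* We have $\zeta=O(n^{-1/2})$. For $M\ge0$ we also have $z_-\le-c\sqrt n$, so $f(\zeta,z_-)$ and its derivatives are $O(e^{-cn})$. The bracket in (8) is thus $(2\pi)^{-1}e^{-z_+^2/2}+O(n^{-1/2})$, uniformly in $M\ge0$. The admissible values of $z_+$ have spacing $2/\sqrt{v_Y}=O(n^{-1/2})$. Hence every maximizer has $|z_+|\le1$.

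Put $z^*=-(\lambda_{21}+\lambda_{03})/2=\Delta/\sqrt{v_Y}$. For $|z|\le2$, differentiation gives
$$\partial_zf(\zeta,z)=\frac{e^{-(\zeta^2+z^2)/2}}{2\pi}\Big[(z^*-z)\big(1+O(n^{-1/2})\big)+O(1/n)\Big].$$
By the midpoint rule and Proposition 4, the increment of the bracket in (8) under $M\to M+2$ is
$$\frac2{\sqrt{v_Y}}\big[\partial_zf(\zeta,z)+O(1/n)\big],$$
where $z$ corresponds to $M+1$.

In this range, therefore, $\Omega_N(E,M+2)-\Omega_N(E,M)$ has the sign of $M^*-M-1$ whenever $|M^*-M-1|>C\sqrt{v_Y}/n$. Comparing a maximizer with its two neighbours proves the first bound.

At a maximizer, $\zeta$ and $z_+$ are both $O(n^{-1/2})$. The step $E\to E+4$ changes them by $O(1/(a\sqrt n))$, and $\nabla f=O(n^{-1/2})$ along this step. The bracket is close to $1/2\pi$ and changes by $O(1/(an))$. This proves the second bound. ∎

In regime A the right side of the first bound is $1+O(N^{-1/2})$. The density of states then has exactly two global maxima in $M$, at plus and minus the admissible integer nearest to $M^*$. The only exception arises when $M^*$ is within $O(N^{-1/2})$ of a midpoint, where two adjacent values compete.

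In particular, $M_{sp}/N=m+O(1/N)$ in every dimension. Taking large systems first and then approaching $\varepsilon_c$, as in Ref. [2], therefore recovers the order parameter exponent of the infinite system whenever that exponent exists.

On the square lattice both limits can be taken together. To show that the resulting error estimate is sharp, we need a quantitative form of the GHS inequality.

**Lemma 5.** *In regime B, $-\chi_3\asymp\xi^{29/8}$.*

*Proof.* Lemma 3 gives $|\chi_3|\le Cb^3/\ell^2$, which is the upper bound. By GHS, every term
$$\langle\sigma_0;\sigma_x;\sigma_y\rangle^+=\langle\sigma_0\sigma_x;\sigma_y\rangle^+-m\langle\sigma_0;\sigma_y\rangle^+-m\langle\sigma_x;\sigma_y\rangle^+\tag{12}$$
is nonpositive. It suffices to find order $\xi^4$ pairs $(x,y)$ for which it is at most $-m^3/2$.

Choose $R=\gamma\ell$ with $\gamma$ so small that $\langle\sigma_0\sigma_y\rangle^+\ge2m^2$ for $3R\le|y|\le4R$. This is possible by (1) and monotonicity in $K$. For such $y$, the last two terms of (12) sum to at most $-m^3$. Note that $R^{-1/8}\le Cm$.

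Let $r=\delta R$ and $r/2\le|x|\le r$. Let $\psi$ be the conditional expectation of $\sigma_0\sigma_x$ given the spins outside $\Lambda_R$. Correlations are largest under the plus boundary condition, so $\psi\le\langle\sigma_0\sigma_x\rangle^+_{\Lambda_R}$. Consequently,
$$\big\langle|\psi-\langle\psi\rangle^+|\big\rangle^+\le2I,\qquad I=\langle\sigma_0\sigma_x\rangle^+_{\Lambda_R}-\langle\sigma_0\sigma_x\rangle^+ .$$
By (P2), the conditional expectation of $\sigma_y$ given the spins outside $\Lambda_R(y)$ has modulus at most $Cm$. Thus
$$|\langle\sigma_0\sigma_x;\sigma_y\rangle^+|\le CmI.\tag{13}$$

To bound $I$, let $\rho_j=2^jr$ for $1\le j\le J$, with $R/8<\rho_J\le R/4$. Let $F_j$ be the event that $0$ and $x$ are connected inside $\Lambda_{\rho_j}$. Let $G_j$ be the event that both reach the boundary of that box but $F_j$ fails.

We have $F_{j+1}\setminus F_j\subset G_j$, and any connection from $0$ to $x$ implies $F_J\cup G_J$. Apply (P3) to $F_1$, to each $F_{j+1}\setminus F_j$, and to $G_J$. Since $\phi(F_1)\le Cr^{-1/4}$ by (P2),
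$$I\le C\frac{r^{3/4}}R+C\sum_{j=1}^J\frac{\rho_j}R\,\phi(G_j).\tag{14}$$

On $G_j$, the origin reaches the boundary of $\Lambda_{\rho_j}$, and no open circuit in that box surrounds $\Lambda_r$. By FKG, (P1) and (P2), this has probability at most $C\rho_j^{-1/8}(r/\rho_j)^\nu$ for some $\nu\in(0,\frac12]$. It is an event determined by the cluster of the origin in the box, since any such circuit would belong to that cluster.

Given this cluster, the edges bordering it are closed. By comparison with wired boundary conditions in $\Lambda_{\rho_j/2}(x)$, a site $x$ outside it reaches the boundary with probability at most $C\rho_j^{-1/8}$. Hence
$$\phi(G_j)\le C\rho_j^{-1/4}(r/\rho_j)^\nu .$$
Summing (14) gives $I\le C\delta^\nu R^{-1/4}\le C'\delta^\nu m^2$. For a small fixed $\delta$, (13) is at most $m^3/2$, as required. ∎

**Theorem 2.** *There are absolute constants $w_0,c,C>0$ with the following property. Let $d=2$, and let $E$ be admissible with $0<w=\varepsilon_c-E/N\le w_0$. Define $K$ by $\varepsilon(K)=E/N$, and put $\xi=1/(K-K_c)$. If $L\ge C\xi$, then*
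$$M_{sp}(E)-Nm=-\frac{\chi_3}{2\chi}\Big[1+O\Big(\frac\xi L+\frac1{\sqrt{\ln\xi}}\Big)\Big]$$
*and*
$$c\Big(\frac\xi L\Big)^2\le\frac{M_{sp}(E)}{Nm}-1\le C\Big(\frac\xi L\Big)^2 .\tag{15}$$

*Proof.* The first two $K$-derivatives of the torus average $\langle|M|\rangle$ are $-\langle|M|;E\rangle$ and $\langle|M|;E;E\rangle$. We have $|M|=\tilde M$ unless $\tilde M<0$. By Lemma 3 and Markov's inequality for high moments, that event has probability smaller than any power of $1/n$. Divide by $N$ and let $L\to\infty$. The convergence is locally uniform in $K$, so $\kappa_{EM}=-m'$ and $\kappa_{EEM}=m''$.

By (1), these are $O(\xi^{7/8})$ and $O(\xi^{15/8})$. Proposition 4 gives $\kappa_{EE}\asymp\ln\xi$, so
$$|g|\,a/b=O\big(1/\sqrt{\ln\xi}\big),\qquad \kappa_{EEM}/\kappa_{EE}=O(b/\ln\xi).$$
By Lemma 3, a cumulant per site with $i$ indices $E$ and $j$ indices $M$ is $O(a^ib^j/\ell^2)$. Also $\chi\asymp b^2/\ell^2$ by Proposition 4. Expanding $Y=M-gE$ therefore yields
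$$\Delta=-\frac{\chi_3}{2\chi}+O\big(b/\sqrt{\ln\xi}\big).$$
Lemma 5 shows that $-\chi_3/\chi\asymp b$. Both claims now follow from Theorem 1, because $\sqrt n\asymp L/\xi$ and $b/(Nm)\asymp(\xi/L)^2$. ∎

The finite-size correction is thus algebraic and has a definite sign. By contrast, the canonical mean of $\tilde M$ has only exponentially small corrections, by Lemma 3.

From (1), $\xi\sim(8/\pi)\ln(1/w)/w$. Along any sequence with $w\to0$ and $L\ge C\xi$, (15) therefore shows that
$$\frac{M_{sp}(E)}{N}\sim\Big(\frac{\sqrt2\,\pi\,w}{\ln(1/w)}\Big)^{1/8}\quad\text{if and only if}\quad \frac{Lw}{\ln L}\to\infty .$$
The logarithm in the infinite-volume law is the familiar one of Fisher renormalization [23].

We turn finally to the exponent. On one lattice, take two admissible energies $E_1,E_2$ whose distances from the critical energy satisfy $2\le w_2/w_1\le3$. Write $M_i=M_{sp}(E_i)$ and define
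$$\hat\beta_\varepsilon=\frac{\ln(M_2/M_1)}{\ln(w_2/w_1)},\qquad \hat\beta=\frac{\ln(M_2/M_1)}{\ln\big[(K_N(E_2)-K_c)/(K_N(E_1)-K_c)\big]} .$$
The first is the finite-difference form of the effective exponent in Ref. [2]. Both use only the density of states and the location of the critical point.

**Corollary.** *Let $d=2$, and let $\xi$ correspond to $E_1$. As $w_1\to0$ with $L\ge C\xi$,*
$$\hat\beta_\varepsilon=\frac18+\frac{1+o(1)}{8\ln(1/w_1)}+O\Big(\frac{\xi^2}{L^2}\Big),\qquad \hat\beta=\frac18+O\Big(\frac1\xi+\frac{\xi^2}{L^2}\Big).$$
*Both estimators converge to $1/8$ when $L/\xi\to\infty$. For $w_1\asymp L^{-2/3}\ln L$,*
$$\hat\beta_\varepsilon-\frac18=\frac{3+o(1)}{16\ln L},\qquad \hat\beta-\frac18=O(L^{-2/3}).$$

*Proof.* By (15), replacing $M_i$ by its infinite-volume value changes $\ln(M_2/M_1)$ by $O(\xi^2/L^2)$. By (11), replacing $K_N(E_i)$ by the corresponding $K$ changes the denominator of $\hat\beta$ by $O(\xi/(an))=O(\xi^2/L^2)$. Both denominators are bounded away from zero.

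From (1),
$$\frac{d\ln m}{d\ln(K-K_c)}=\frac18+O(1/\xi),\qquad \frac{d\ln(K-K_c)}{d\ln w}=1+\frac{1+o(1)}{\ln(1/w)} .$$
The mean value theorem gives the two expansions. The stated choice of $w_1$ corresponds to $\xi\asymp L^{2/3}$. ∎

## IV. Summary

We have obtained an expansion of the Ising density of states that is accurate enough to compare adjacent magnetizations. It fixes the microcanonical order parameter up to rounding at every subcritical energy in every dimension $d\ge2$. In two dimensions it holds down to energies of order $\ln L/L$ below the critical one, and it gives the sign and exact order of the finite-size error. The determination of the exponent $1/8$ proposed by Hüller and Pleimling is thereby proved. Its logarithmic bias is removed by using the microcanonical temperature, which leaves an error $O(L^{-2/3})$.

The constants in these bounds have not been computed, and the interior of the critical window, $L<C\xi$, is not covered. In three dimensions the result holds at each fixed energy. We do not prove that the three-dimensional exponent exists, nor do we determine its value.
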